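\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[Two Jacobi matrices with exponential entries]
{Spectral analysis of two Jacobi matrices with exponential entries
by generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of Ismail and \v{S}tampach that
diagonalize the self-adjoint operators on $\ell^{2}(\Z)$ with matrix entries
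\[
 q^{-n+1}\delta_{m,n-1}+q^{-n}\delta_{m,n+1}
 \qquad\text{and}\qquad
 \delta_{m,n-1}+\alpha q^{-n}\delta_{m,n}+\delta_{m,n+1}.
\]
For the first matrix, completeness of the eigenvectors comes down to the fact
that two nonzero orthogonal vectors span $\C^{2}$. The second is split, by an
explicit basis, into a diagonal matrix and a bounded semi-infinite Jacobi
matrix.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a pair of Jacobi operators on $\ell^{2}(\Z)$,
depending on a fixed $q\in(0,1)$, whose spectral analysis was carried out by
Ismail and \v{S}tampach \cite{IS}. Their main result consists of two theorems
on the first operator \cite[Secs.~2.4 and 2.5]{IS} and one on the second
\cite[Sec.~3.4]{IS}. We prove all three, together with the formulas for the
eigenvectors and their norms, without using any statement of \cite{IS}. The
method is to regard a sequence as a function on the unit circle, where both
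eigenvalue equations are of first order and are solved by infinite products.

The first operator is defined on finitely supported sequences by
\[
 Ae_{n}=q^{-n+1}e_{n-1}+q^{-n}e_{n+1},\quad n\in\Z.
\]
Up to a constant factor and a unitary equivalence, it is the position operator
of the $q$-deformed Heisenberg algebra. In that setting, Schwenk \cite{Schwenk}
had already found that the eigenvalues of each self-adjoint extension form two
geometric sequences. He used continued fractions, asymptotics of
$q$-trigonometric functions and an elliptic function. The proof in \cite{IS}
uses Weyl's theorem, a connection formula and an addition formula for theta
functions, and obtains the norms from Ramanujan's ${}_{1}\psi_{1}$ sum. We
replace all of these by one observation: the eigenvectors are the even shifts
of two sequences, and an orthogonal system of this form is automatically
complete. The latter fact is borrowed from the theory of quadrature mirror
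filters, see \cite[Chp.~5]{Daubechies}.

The second operator is given, for real $\alpha\neq0$, by
\[
 Be_{n}=e_{n-1}+\alpha q^{-n}e_{n}+e_{n+1},\quad n\in\Z.
\]
In \cite{IS}, its spectral measure is recovered from the Green function, as had
been done for a related operator in \cite[App.~A]{KoelinkStokman}. This takes
the asymptotics of two solutions at both ends, a connection formula, Darboux's
method to exclude embedded eigenvalues, and a separate computation of norms. We
need none of these steps. Instead we write down an orthogonal basis, using the
classical construction of Takenaka and Malmquist (see \cite[Sec.~3]{CP}), in
which $B$ is the direct sum of a diagonal matrix and the Jacobi matrix of
certain Al-Salam--Chihara polynomials. One classical integral is then needed,
and its proof is included. The generating function of the eigenvectors is
known; Koornwinder and Swarttouw \cite{KS} used it to derive orthogonality
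relations for $q$-Bessel functions.

Our notation for $q$-series is that of \cite{GR}. The only summations we assume
are those of Euler,
\begin{equation}\label{eq:euler}
 (y;q)_{\infty}=\sum_{k=0}^{\infty}\frac{q^{k(k-1)/2}(-y)^{k}}{(q;q)_{k}},
 \qquad
 \frac{1}{(y;q)_{\infty}}=\sum_{k=0}^{\infty}\frac{y^{k}}{(q;q)_{k}}
 \quad(|y|<1),
\end{equation}
and the Jacobi triple product
\begin{equation}\label{eq:jtp}
 \theta_{q}(y):=(y,q/y;q)_{\infty}
 =\frac{1}{(q;q)_{\infty}}\sum_{n\in\Z}q^{n(n-1)/2}(-y)^{n},\quad y\neq0.
\end{equation}
The product shows that
\begin{equation}\label{eq:theta}
 \theta_{q}(q/y)=\theta_{q}(y),\qquad
 \theta_{q}(q^{m}y)=(-y)^{-m}q^{-m(m-1)/2}\theta_{q}(y),\quad m\in\Z.
\end{equation}
The unit circle $\T$ carries normalized Lebesgue measure, and inner products
are linear in the second argument.

Section~\ref{sec:A} describes and diagonalizes the self-adjoint extensions of
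$A$. It also corrects a misprint in an elliptic integral of \cite{IS}.
Section~\ref{sec:B}, which can be read independently, gives the spectral
resolution of $B$.

\section{Spectral analysis of operator $A$}\label{sec:A}

In this section, $\psi\in\ell^{2}(\Z)$ is identified with
$\sum_{n}\psi_{n}u^{n}\in L^{2}(\T)$.

\subsection{Self-adjoint extensions}

By the definition of the adjoint,
$(A^{*}\psi)_{n}=q^{-n}(q\psi_{n-1}+\psi_{n+1})$, and $\Dom A^{*}$ consists of
all $\psi\in\ell^{2}(\Z)$ for which this sequence is square summable. For such
$\psi$ we have $\psi_{n+1}+q\psi_{n-1}=O(q^{n})$. Hence the limits
\[
 \Gamma_{0}\psi:=\lim_{n\to\infty}(-q)^{-n}\psi_{2n},\qquad
 \Gamma_{1}\psi:=\lim_{n\to\infty}(-q)^{-n}\psi_{2n+1}
\]
exist, since consecutive terms differ by $O(q^{n})$. These boundary values also
appear in \cite[Sec.~II]{Schmudgen}, and the following argument is standard.

\begin{prop}\label{prop:ext}
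 The self-adjoint extensions of $A$ are the restrictions $A_{t}$ of $A^{*}$,
 $t\in\R\cup\{\infty\}$, given by the condition
 $\Gamma_{1}\psi+t\Gamma_{0}\psi=0$ for $t\in\R$, and by $\Gamma_{0}\psi=0$ for
 $t=\infty$.
\end{prop}

\begin{proof}
 For $\chi,\psi\in\Dom A^{*}$, summation by parts gives
 \begin{align*}
  \langle\chi,A^{*}\psi\rangle-\langle A^{*}\chi,\psi\rangle
  &=\lim_{n\to\infty}q^{-2n}
  \left(\overline{\chi_{2n}}\,\psi_{2n+1}-\overline{\chi_{2n+1}}\,\psi_{2n}\right)\\
  &=\overline{\Gamma_{0}\chi}\,\Gamma_{1}\psi-\overline{\Gamma_{1}\chi}\,\Gamma_{0}\psi,
 \end{align*}
 the boundary term at $-\infty$ being zero. The map
 $\Gamma=(\Gamma_{0},\Gamma_{1})$ is onto $\C^{2}$: take
 $\psi_{2n}=y_{0}(-q)^{n}$ and $\psi_{2n+1}=y_{1}(-q)^{n}$ for $n\geq0$, with
 all other entries zero. If $A\subset\tilde{A}\subset A^{*}$ and
 $L=\Gamma(\Dom\tilde{A})$, it follows that
 $\Dom\tilde{A}^{*}=\Gamma^{-1}(L')$, where $L'$ is the annihilator of $L$ for
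 the above nondegenerate form on $\C^{2}$. The self-adjoint domains are
 therefore the spaces $\Gamma^{-1}(L)$ with $L=L'$. Such $L$ are exactly the
 lines spanned by a real vector.
\end{proof}

The parameter $t$ is the one used in \cite{IS}. There, for $t\in\R$, both
$q^{-n}(\psi_{2n+1}+t\psi_{2n})$ and $q^{-n}(q\psi_{2n-1}-t\psi_{2n})$ are
required to tend to zero, and the modulus of each tends to
$|\Gamma_{1}\psi+t\Gamma_{0}\psi|$.

\subsection{Solutions of the eigenvalue equation}

For $x\in\C\setminus\{0\}$, define the sequence $\varphi(x)$ by the Laurent
expansion
\begin{equation}\label{eq:F}
 F_{x}(u):=2(q^{2};q^{2})_{\infty}\frac{\theta_{q}(-xu)}{(-qu^{2};q^{2})_{\infty}}
 =\sum_{n\in\Z}\varphi_{n}(x)u^{n},\quad 0<|u|<q^{-1/2}.
\end{equation}
The annulus contains $\T$, so $\varphi(x)$ is a nonzero vector of
$\ell^{2}(\Z)$. By \eqref{eq:theta},
\begin{equation}\label{eq:Feq}
 (1+qu^{2})F_{x}(u)=xuF_{x}(qu),\qquad F_{qx}(u)=(xu)^{-1}F_{x}(u).
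\end{equation}
We also put
\[
 T(x):=-\frac{x\,\theta_{q^{4}}(q^{2}x^{2})}{\theta_{q^{4}}(x^{2})}\in\C\cup\{\infty\}.
\]
The numerator and denominator have no common zero, and \eqref{eq:theta} gives
\begin{equation}\label{eq:Tsym}
 T(q^{2}x)=T(-1/x)=T(x).
\end{equation}

\begin{prop}\label{prop:phi}
 One has $A^{*}\varphi(x)=x\varphi(x)$, and $\varphi(x)\in\Dom A_{t}$ if and
 only if $T(x)=t$.
\end{prop}

\begin{proof}
 The coefficients of $u^{n+1}$ in the first identity of \eqref{eq:Feq} give
 $\varphi_{n+1}+q\varphi_{n-1}=xq^{n}\varphi_{n}$, which is the eigenvalue
 equation. Next, the expansion
 \[
  \sum_{n\in\Z}(\varphi_{n}+q\varphi_{n-2})u^{n}=(1+qu^{2})F_{x}(u)
  =2(q^{2};q^{2})_{\infty}\frac{\theta_{q}(-xu)}{(-q^{3}u^{2};q^{2})_{\infty}}
 \]
 is valid in the larger annulus $0<|u|<q^{-3/2}$. At $u=\pm\ii q^{-1/2}$ it
 telescopes: the sum over $n\leq2N+1$ equals
 $(-q)^{-N}(\varphi_{2N}+u\varphi_{2N+1})$. Thus
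 \[
  \Gamma_{0}\varphi(x)\pm\ii q^{-1/2}\Gamma_{1}\varphi(x)
  =2\theta_{q}(\mp\ii q^{-1/2}x).
 \]
 Separating even and odd $n$ in \eqref{eq:jtp}, we get
 \[
  \Gamma_{0}\varphi(x)=C\,\theta_{q^{4}}(x^{2}),\qquad
  \Gamma_{1}\varphi(x)=Cx\,\theta_{q^{4}}(q^{2}x^{2}),
 \]
 with $C=2(q^{4};q^{4})_{\infty}/(q;q)_{\infty}$. Now apply
 Proposition~\ref{prop:ext}.
\end{proof}

\subsection{The spectrum of $A_{t}$}

Here is the fact from filter theory mentioned in the introduction.

\begin{lem}\label{lem:qmf}
 Let $F,G$ be continuous on $\T$ and not identically zero. If the functions
 $u^{2m}F$, $u^{2m}G$, $m\in\Z$, form an orthogonal system, then they form an
 orthogonal basis of $L^{2}(\T)$, and
 \begin{equation}\label{eq:qmf}
  |F(u)|^{2}+|F(-u)|^{2}=2\|F\|^{2},\quad u\in\T.
 \end{equation}
\end{lem}

\begin{proof}
 For $g,h\in L^{2}(\T)$, let
 $[g,h](u):=\overline{g(u)}h(u)+\overline{g(-u)}h(-u)$. This function is even,
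 and its Fourier coefficient of index $2m$ is $2\langle u^{2m}g,h\rangle$.
 Hence $[F,F]=2\|F\|^{2}$, $[G,G]=2\|G\|^{2}$ and $[F,G]=0$. So, for each
 $u\in\T$, the vectors $(F(u),F(-u))$ and $(G(u),G(-u))$ form an orthogonal
 basis of $\C^{2}$. If $h$ is orthogonal to the whole system, then
 $[F,h]=[G,h]=0$ a.e., and therefore $(h(u),h(-u))=0$ a.e.
\end{proof}

\begin{thm}\label{thm:A}
 The function $\Phi(s):=T(e^{s})$ maps $[0,-2\ln q)$ bijectively onto
 $\R\cup\{\infty\}$ and is decreasing on $(0,-2\ln q)$. For
 $t\in\R\cup\{\infty\}$ and $s=\Phi^{-1}(t)$,
 \begin{equation}\label{eq:specA}
  \spec_{p}(A_{t})=\{e^{s}q^{2m}\mid m\in\Z\}\cup\{-e^{-s}q^{2m}\mid m\in\Z\}.
 \end{equation}
 This is also the set of roots in $\C\setminus\{0\}$ of the secular equation
 \[
  x\theta_{q^{4}}(q^{2}x^{2})+t\theta_{q^{4}}(x^{2})=0\quad(t\in\R),
  \qquad \theta_{q^{4}}(x^{2})=0\quad(t=\infty).
 \]
 The eigenvalues are simple, and
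 $\spec_{ess}(A_{t})=\spec_{c}(A_{t})=\{0\}$. The eigenvectors $\varphi(x)$,
 $x\in\spec_{p}(A_{t})$, form an orthogonal basis of $\ell^{2}(\Z)$, and
 \begin{equation}\label{eq:normA}
  \|\varphi(x)\|^{2}
  =4(-q;q)_{\infty}^{2}(q^{2};q^{2})_{\infty}^{2}\,\theta_{q^{2}}(-x^{2}),
  \quad x\in\R\setminus\{0\}.
 \end{equation}
\end{thm}

\begin{proof}
 The function $\theta_{q^{4}}(x^{2})$ is negative on $(1,q^{-2})$ and vanishes
 at both ends, whereas $\theta_{q^{4}}(q^{2}x^{2})$ is positive at $1$ and
 negative at $q^{-2}$. So $\Phi$ is continuous on $(0,-2\ln q)$, with limits
 $+\infty$ and $-\infty$ at the left and right ends. Since $\Phi(0)=\infty$, it
 is surjective.

 Given $t$, take any $s$ with $\Phi(s)=t$, and let $\Lambda$ be the right-hand
 side of \eqref{eq:specA}. By \eqref{eq:Tsym}, $T=t$ on $\Lambda$. Hence the
 $\varphi(x)$, $x\in\Lambda$, are eigenvectors of $A_{t}$ with distinct
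 eigenvalues, and so they are orthogonal. By \eqref{eq:Feq}, they are nonzero
 multiples of $u^{2m}F_{e^{s}}$ and $u^{2m}F_{-e^{-s}}$, $m\in\Z$. By
 Lemma~\ref{lem:qmf}, they form a basis.

 It follows that $\spec_{p}(A_{t})=\Lambda$ and that the eigenvalues are
 simple. The only other point of the spectrum is $0$, the only accumulation
 point of $\Lambda$. The secular equation reads $T(x)=t$, and each of its roots
 is an eigenvalue by Proposition~\ref{prop:phi}, so its set of roots is
 $\Lambda$. As $\Lambda$ meets $[1,q^{-2})$ only once, $\Phi$ is injective, and
 hence decreasing.

 Finally, let $x\in\R\setminus\{0\}$. Taking $t=T(x)$ above, we see that
 \eqref{eq:qmf} holds for $F_{x}$. The coefficients of $F_{x}$ are real, so
 \[
  F_{x}(u)F_{x}(1/u)+F_{x}(-u)F_{x}(-1/u)=2\|\varphi(x)\|^{2}
 \]
 on $\T$, and therefore as an identity of meromorphic functions on
 $\C\setminus\{0\}$. Put $u=x$. Since $F_{x}$ has no real poles and
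 $F_{x}(-1/x)=0$, we obtain
 \[
  2\|\varphi(x)\|^{2}=4(q^{2};q^{2})_{\infty}^{2}\,
  \frac{\theta_{q}(-x^{2})\,\theta_{q}(-1)}{\theta_{q^{2}}(-qx^{2})}.
 \]
 This is \eqref{eq:normA}, because
 $\theta_{q}(y)=\theta_{q^{2}}(y)\theta_{q^{2}}(qy)$ and
 $\theta_{q}(-1)=2(-q;q)_{\infty}^{2}$.
\end{proof}

\subsection{The parameter $s$ as an elliptic integral}

The spectral analysis of $A_{t}$ is now complete. To write $\Phi^{-1}$ in the
form used in \cite{IS}, let $\vartheta_{j}(z)$ be Jacobi's theta functions with
nome $q^{2}$, and let $\vartheta_{j}:=\vartheta_{j}(0)$. In particular,
\[
 \vartheta_{1}(z)=\ii q^{1/2}e^{-\ii z}(q^{4};q^{4})_{\infty}\theta_{q^{4}}(e^{2\ii z}),
 \qquad
 \vartheta_{4}(z)=(q^{4};q^{4})_{\infty}\theta_{q^{4}}(q^{2}e^{2\ii z}).
\]
The quotient $\xi(z)=\vartheta_{1}(z)/\vartheta_{4}(z)$ satisfies the classical
equation \cite[\S21.6]{WW}
\begin{equation}\label{eq:ode}
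 (\xi')^{2}=(\vartheta_{2}^{2}-\vartheta_{3}^{2}\xi^{2})
 (\vartheta_{3}^{2}-\vartheta_{2}^{2}\xi^{2}).
\end{equation}

\begin{cor}
 One has $\Phi(s)=\ii q^{1/2}\vartheta_{4}(\ii s)/\vartheta_{1}(\ii s)$ and,
 with $\kappa:=\vartheta_{2}^{2}/\vartheta_{3}^{2}$,
 \begin{equation}\label{eq:inv}
  \Phi^{-1}(t)=\frac{q^{1/2}}{\vartheta_{2}\vartheta_{3}}
  \int_{t}^{\infty}\frac{\dd x}{\sqrt{(q\kappa^{-1}+x^{2})(q\kappa+x^{2})}}.
 \end{equation}
\end{cor}

\begin{proof}
 By \eqref{eq:Tsym}, $\Phi(s)=T(-e^{-s})=\ii q^{1/2}/\xi(\ii s)$. Hence
 \eqref{eq:ode} becomes
 \[
  (\Phi')^{2}=q^{-1}\vartheta_{2}^{2}\vartheta_{3}^{2}\,
  (q\kappa^{-1}+\Phi^{2})(q\kappa+\Phi^{2}).
 \]
 Since $\Phi$ decreases from $\Phi(0+)=+\infty$, integration gives
 \eqref{eq:inv}.
\end{proof}

\begin{rem}
 The arXiv text of \cite[Sec.~2.5]{IS} has $q+x^{2}$ in place of
 $q\kappa+x^{2}$. As $\kappa<1$, that integral is strictly smaller for every
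 real $t$. It is only a misprint: the substitution indicated there also leads
 to \eqref{eq:inv}.
\end{rem}

\subsection{A consequence for the Ramanujan entire function}

Let $\mathcal{A}_{q}(z):=\sum_{k\geq0}q^{k^{2}}(-z)^{k}/(q;q)_{k}$. Expanding
\eqref{eq:F} by \eqref{eq:euler} and \eqref{eq:jtp}, we find
\[
 \varphi_{n}(x)=(-1;q)_{\infty}\,x^{n}q^{n(n-1)/2}
 \mathcal{A}_{q^{2}}(q^{2-2n}x^{-2}),
\]
so our eigenvectors are those of \cite{IS}, with the same normalization. By
Theorem~\ref{thm:A},
$\langle\varphi(xq^{-l}),\varphi(xq^{l})\rangle=\|\varphi(x)\|^{2}\delta_{l,0}$
for $x>0$ and $l\in\Z$. Putting $z=x^{-2}$ and $k=1-n$, and replacing $q^{2}$
by $q$, we recover the relation
\[
 \sum_{k\in\Z}z^{k}q^{k(k-1)/2}\mathcal{A}_{q}(zq^{k+l})\mathcal{A}_{q}(zq^{k-l})
 =(q;q)_{\infty}^{2}\theta_{q}(-z)\delta_{l,0},\quad z>0.
\]

\section{Spectral analysis of operator $B$}\label{sec:B}

Fix $\alpha\in\R\setminus\{0\}$. As a bounded symmetric perturbation of a real
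diagonal operator, $B$ is self-adjoint on
$\{\psi\in\ell^{2}(\Z)\mid(q^{-n}\psi_{n})_{n}\in\ell^{2}(\Z)\}$. In this
section we identify $\psi$ with $\sum_{n}\psi_{n}u^{-n}\in L^{2}(\T)$; note the
sign of the exponent. Any $G$ holomorphic near the annulus $q\leq|u|\leq1$ then
belongs to $\Dom B$, and
\begin{equation}\label{eq:B}
 (BG)(u)=(u+u^{-1})G(u)+\alpha G(qu).
\end{equation}
For $m\in\Z$, put
\[
 z_{m}:=\alpha^{-1}q^{m},\qquad \lambda_{m}:=z_{m}+z_{m}^{-1},\qquad
 \gamma_{m}:=(-\alpha)^{-m}q^{m(m+1)/2}.
\]
Then $|z_{m}|<1$ exactly when $m\geq M:=\lfloor\log_{q}|\alpha|\rfloor+1$, and
\eqref{eq:theta} gives
\begin{equation}\label{eq:shift}
 \theta_{q}(\alpha u)=\gamma_{m}u^{-m}(u/z_{m},\,z_{m+1}/u;q)_{\infty},
 \quad m\in\Z.
\end{equation}
We also set $a:=1/z_{M-1}$ and $b:=z_{M}$, so that $|a|\leq1$, $|b|<1$ and
$ab=q$.

\subsection{A generating function}

The spectral measure is expressed in \cite{IS} through the functions
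\[
 f_{n}(z):=\gamma_{n}\,{}_{1}\tilde{\phi}_{1}
 \left(0;z^{-1}\alpha^{-1}q^{n+1};q,z\alpha^{-1}q^{n+1}\right),\quad n\in\Z,
\]
where
\[
 {}_{1}\tilde{\phi}_{1}(0;c;q,y):=\sum_{k=0}^{\infty}
 \frac{(cq^{k};q)_{\infty}}{(q;q)_{k}}q^{k(k-1)/2}(-y)^{k}.
\]

\begin{lem}
 For $0<|u|<\min(|z|,|z|^{-1})$,
 \begin{equation}\label{eq:gen}
  \sum_{n\in\Z}f_{n}(z)u^{-n}
  =(q;q)_{\infty}\frac{\theta_{q}(\alpha u)}{(uz,u/z;q)_{\infty}}.
 \end{equation}
\end{lem}

\begin{proof}
 Expanding $(cq^{k};q)_{\infty}$ by \eqref{eq:euler}, we get
 \[
  f_{n}(z)=\sum_{j,k\geq0}\frac{\gamma_{n+j+k}\,z^{k-j}}{(q;q)_{j}(q;q)_{k}}.
 \]
 This is the coefficient of $u^{-n}$ in the product of
 $\sum_{m}\gamma_{m}u^{-m}=(q;q)_{\infty}\theta_{q}(\alpha u)$ with Euler's
 series for $1/(uz;q)_{\infty}$ and $1/(u/z;q)_{\infty}$. All three series
 converge absolutely.
\end{proof}

\subsection{An orthogonal basis adapted to $B$}

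For $m\geq M$ and $j\geq0$, let
\[
 S_{m}(u):=u^{1-m}\frac{(z_{m}/u;q)_{\infty}}{(z_{m}u;q)_{\infty}},\qquad
 V_{m}(u):=u^{-m}\frac{(z_{m+1}/u;q)_{\infty}}{(z_{m}u;q)_{\infty}},\qquad
 s_{j}:=u^{j}S_{M}.
\]
These functions are holomorphic for $0<|u|<1/|b|$ and have real Laurent
coefficients. The essential point is that $|S_{m}|=1$ on $\T$.

\begin{prop}\label{prop:basis}
 The vectors $s_{j}$, $j\geq0$, and $(1-z_{m}^{2})^{1/2}V_{m}$, $m\geq M$, form
 an orthonormal basis of $L^{2}(\T)$. Moreover, $BV_{m}=\lambda_{m}V_{m}$ and,
 with $s_{-1}:=0$,
 \begin{equation}\label{eq:rec}
  Bs_{j}=(1-q^{j+1})s_{j+1}+(a+b)q^{j}s_{j}+(1-q^{j})s_{j-1}.
 \end{equation}
\end{prop}

\begin{proof}
 Let $H^{2}$ be the closed span of $1,u,u^{2},\dots$. For $z\in(-1,1)$ and
 $h\in H^{2}$, we have $\langle(1-zu)^{-1},h\rangle=h(z)$. Hence
 $\|(1-zu)^{-1}\|^{2}=(1-z^{2})^{-1}$ and
 \[
  H^{2}=\frac{u-z}{1-zu}\,H^{2}\oplus\C\,\frac{1}{1-zu},
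 \]
 the first summand being the space of functions that vanish at $z$. Take
 $z=z_{m}$ and multiply by the unimodular function $S_{m+1}$. Since
 $S_{m+1}=(1-z_{m}u)V_{m}$ and $S_{m}=(u-z_{m})V_{m}$, this gives
 \[
  S_{m+1}H^{2}=S_{m}H^{2}\oplus\C V_{m},\qquad
  \|V_{m}\|^{2}=(1-z_{m}^{2})^{-1}.
 \]
 By induction, our system is orthonormal and its closed span contains every
 $S_{m}H^{2}$. For fixed $n\in\Z$, the function $u^{n+m-1}S_{m}$ lies in
 $S_{m}H^{2}$ for large $m$ and tends to $u^{n}$ uniformly on $\T$ as
 $m\to\infty$. So the system is complete.

 Finally, the products defining $V_{m}$ and $S_{M}$ show that
 \begin{align*}
  \alpha V_{m}(qu)&=z_{m}^{-1}(1-z_{m}/u)(1-z_{m}u)V_{m}(u)
   =(\lambda_{m}-u-u^{-1})V_{m}(u),\\
  \alpha S_{M}(qu)&=(a-u^{-1})(1-bu)S_{M}(u)=(a+b-qu-u^{-1})S_{M}(u).
 \end{align*}
 Substituting into \eqref{eq:B} gives the two formulas for the action of $B$.
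\end{proof}

By \eqref{eq:shift}, the right-hand side of \eqref{eq:gen} at $z=z_{m}$ equals
$(q;q)_{\infty}\gamma_{m}V_{m}(u)$. Thus, for $m\geq M$, the sequence
$v_{m}:=(f_{n}(z_{m}))_{n\in\Z}$ satisfies
\begin{equation}\label{eq:vm}
 v_{m}=(q;q)_{\infty}\gamma_{m}V_{m},\qquad
 \|v_{m}\|^{2}=\frac{\alpha^{-2m}q^{m(m+1)}}{1-\alpha^{-2}q^{2m}}\,(q;q)_{\infty}^{2}.
\end{equation}

\subsection{The spectral resolution of $B$}

In \eqref{eq:rec} one recognizes the recurrence of the orthonormal
Al-Salam--Chihara polynomials with $ab=q$, whose measure is classical
\cite[Sec.~14.8]{KLS}. Rather than quote it, we derive it from the following
special case of the Askey--Wilson integral \cite{AW}. The method of evaluation
is a known one, see \cite{Askey,KM}.

\begin{lem}\label{lem:AW}
 Let $c_{1},c_{2},c_{3}\in[-1,1]$, with at most one of them equal to $\pm1$,
 and let $w(z):=(z^{2},z^{-2};q)_{\infty}/\prod_{i}(c_{i}z,c_{i}/z;q)_{\infty}$.
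 Then
 \[
  I(c_{1},c_{2},c_{3}):=\frac{1}{2\pi}\int_{0}^{\pi}w(e^{\ii\phi})\,\dd\phi
  =\frac{1}{(q,c_{1}c_{2},c_{1}c_{3},c_{2}c_{3};q)_{\infty}}.
 \]
\end{lem}

\begin{proof}
 The weight $w$ is bounded on $\T$, and
 \[
  R(z):=\frac{z\,\theta_{q}(z^{2})}{\prod_{i}(c_{i}z,qc_{i}/z;q)_{\infty}}
  =w(z)\,\frac{z^{2}\prod_{i}(1-c_{i}/z)}{z-z^{-1}}
 \]
 is holomorphic near $q\leq|z|\leq1$. (If $c_{i}=\pm1$, the simple zeros of the
 denominator at $c_{i}$ and $qc_{i}$ are cancelled by $\theta_{q}(z^{2})$.) By
 \eqref{eq:theta}, $R(q/z)=-R(z)$, so the constant Laurent coefficient of $R$
 vanishes. Hence
 \[
  R(z)+R(1/z)=w(z)\left(z+z^{-1}-c_{1}-c_{2}-c_{3}+c_{1}c_{2}c_{3}\right)
 \]
 has integral zero over $\T$, and by symmetry over its upper half. Replacing
 $c_{3}$ by $qc_{3}$ multiplies $w$ by $1+c_{3}^{2}-c_{3}(z+z^{-1})$. Therefore
 \[
  I(c_{1},c_{2},qc_{3})=(1-c_{1}c_{3})(1-c_{2}c_{3})\,I(c_{1},c_{2},c_{3}),
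 \]
 and iteration gives
 $I(c_{1},c_{2},0)=(c_{1}c_{3},c_{2}c_{3};q)_{\infty}I(c_{1},c_{2},c_{3})$.
 Since $I$ is symmetric, $c_{2}$ and $c_{1}$ can be removed in the same way.
 Finally, $I(0,0,0)$ is half the constant term of
 $(1-z^{-2})\theta_{q}(z^{2})$, so it equals $1/(q;q)_{\infty}$ by
 \eqref{eq:jtp}.
\end{proof}

Let $E$ be the projection-valued spectral measure of $B$. From now on, write
$z=e^{\ii\phi}$ and $\lambda=2\cos\phi$ with $\phi\in[0,\pi]$. Define a measure
$\mu$ on $[-2,2]$ and functions $p_{j}$ by
\[
 \dd\mu:=\frac{(q;q)_{\infty}^{2}}{2\pi}
 \left|\frac{(z^{2};q)_{\infty}}{(az,bz;q)_{\infty}}\right|^{2}\dd\phi,
 \qquad
 P(u):=\frac{(au,bu;q)_{\infty}}{(uz,u/z;q)_{\infty}}
 =\sum_{j=0}^{\infty}p_{j}(\lambda)u^{j}.
\]
By Cauchy's estimates, the series converges uniformly in $\lambda\in[-2,2]$ and
$|u|\leq r$, for each $r<1$.

\begin{prop}\label{prop:ac}
 Each $p_{j}$ is a real polynomial of degree $j$, and for every Borel set
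 $\Delta\subset\R$,
 \[
  \langle s_{i},E(\Delta)s_{j}\rangle=\int_{\Delta}p_{i}p_{j}\,\dd\mu,
  \quad i,j\geq0.
 \]
\end{prop}

\begin{proof}
 Comparing coefficients in
 $(1-\lambda u+u^{2})P(u)=(1-(a+b)u+qu^{2})P(qu)$, we get
 \[
  \lambda p_{j}=(1-q^{j+1})p_{j+1}+(a+b)q^{j}p_{j}+(1-q^{j})p_{j-1},
  \qquad p_{0}=1,\quad p_{-1}=0.
 \]
 This proves the first claim and, by \eqref{eq:rec}, that
 $s_{j}=p_{j}(B)s_{0}$. It therefore suffices to show that
 $\nu:=\langle s_{0},E(\cdot)s_{0}\rangle$ equals $\mu$. We have
 $\int p_{j}\,\dd\nu=\langle s_{0},s_{j}\rangle=\delta_{j,0}$. On the other
 hand, Lemma~\ref{lem:AW} and $ab=q$ give
 \[
  \int P(u)\,\dd\mu=(q,q,au,bu;q)_{\infty}\,I(a,b,u)=1,\quad -1<u<1,
 \]
 so $\int p_{j}\,\dd\mu=\delta_{j,0}$ too. Thus $\mu$ and $\nu$ have the same
 moments. A compactly supported measure is determined by its moments, whence
 $\nu=\mu$.
\end{proof}

\begin{thm}\label{thm:B}
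 One has $\spec_{ess}(B)=\spec_{ac}(B)=[-2,2]$, and $B$ has no singular
 continuous spectrum. Its eigenvalues are
 $\lambda_{m}=\alpha^{-1}q^{m}+\alpha q^{-m}$, $m\geq M$. They are simple, with
 eigenvectors and norms given by \eqref{eq:vm}. For every Borel set
 $\Delta\subset\R$ and all $k,l\in\Z$,
 \begin{align*}
  \langle e_{k},E(\Delta)e_{l}\rangle
  &=\frac{1}{2\pi}\int\limits_{\substack{0\leq\phi\leq\pi\\2\cos\phi\in\Delta}}
  f_{k}(e^{\ii\phi})f_{l}(e^{\ii\phi})
  \left|\frac{(e^{2\ii\phi};q)_{\infty}}
  {(\alpha e^{\ii\phi},q\alpha^{-1}e^{-\ii\phi};q)_{\infty}}\right|^{2}\dd\phi\\
  &\quad+\frac{1}{(q;q)_{\infty}^{2}}
  \sum_{\substack{m\geq M\\ \lambda_{m}\in\Delta}}
  (1-\alpha^{-2}q^{2m})\alpha^{2m}q^{-m(m+1)}f_{k}(z_{m})f_{l}(z_{m}).
 \end{align*}
\end{thm}

\begin{proof}
 Polynomials are dense in $L^{2}(\mu)$. So, by Propositions~\ref{prop:basis}
 and~\ref{prop:ac}, the correspondence $s_{j}\mapsto p_{j}$ identifies $B$ with
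 the direct sum of multiplication by $\lambda$ in $L^{2}(\mu)$ and the diagonal
 matrix with entries $\lambda_{m}$, $m\geq M$. The measure $\mu$ is equivalent
 to Lebesgue measure on $[-2,2]$, while the $\lambda_{m}$ are distinct, lie
 outside $[-2,2]$, and satisfy $|\lambda_{m}|\to\infty$. This proves the
 statements about the spectrum.

 It remains to expand $e_{k}$ and $e_{l}$ in the basis. The diagonal part
 contributes
 $\sum_{\lambda_{m}\in\Delta}f_{k}(z_{m})f_{l}(z_{m})/\|v_{m}\|^{2}$, which is
 the stated sum by \eqref{eq:vm}. The component of $e_{n}$ in $L^{2}(\mu)$ is
 $\sum_{j}\langle s_{j},e_{n}\rangle p_{j}$. Here $\langle s_{j},e_{n}\rangle$
 is the coefficient of $u^{-n}$ in $u^{j}S_{M}(u)$. Integrating over $|u|=q$,
 we see that the series converges, uniformly in $\lambda$, to the coefficient of
 $u^{-n}$ in
 \[
  S_{M}(u)P(u)=u^{1-M}\frac{(au,b/u;q)_{\infty}}{(uz,u/z;q)_{\infty}}
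  =\frac{\theta_{q}(\alpha u)}{\gamma_{M-1}\,(uz,u/z;q)_{\infty}},
 \]
 where we used \eqref{eq:shift} with $m=M-1$. By \eqref{eq:gen}, this
 coefficient is $f_{n}(z)/(\gamma_{M-1}(q;q)_{\infty})$. Hence the continuous
 part contributes
 \[
  \frac{1}{\gamma_{M-1}^{2}(q;q)_{\infty}^{2}}\int_{\Delta}f_{k}(z)f_{l}(z)\,\dd\mu.
 \]
 This is the stated integral, because \eqref{eq:shift} also gives
 $|\gamma_{M-1}(az,bz;q)_{\infty}|=|\theta_{q}(\alpha z)|$ for $z\in\T$.
\end{proof}

\begin{rem}
 At the end of \cite{IS} it is observed that the weight in Theorem~\ref{thm:B}
 is an Askey--Wilson weight with two vanishing parameters.
 Proposition~\ref{prop:basis} explains this: the corresponding Jacobi matrix is
 the absolutely continuous part of $B$.
\end{rem}

\subsection{A consequence for the third Jackson $q$-Bessel function}

For $n\in\Z$, let
$J_{n}(x;q):=x^{n}\,{}_{1}\tilde{\phi}_{1}(0;q^{n+1};q,qx^{2})/(q;q)_{\infty}$.
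Multiplying the two series \eqref{eq:euler} shows that
$V_{m}(u)=\sum_{j\in\Z}J_{j+m}(z_{m};q)u^{j}$. Proposition~\ref{prop:basis}
therefore contains the relation
\[
 \sum_{j\in\Z}J_{j+m}(\alpha^{-1}q^{m};q)\,J_{j+n}(\alpha^{-1}q^{n};q)
 =\frac{\delta_{m,n}}{1-\alpha^{-2}q^{2m}},\quad m,n\geq M,
\]
which appears in \cite{IS} and is a special case of an identity of \cite{KS}.

\end{document}
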